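\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cav}{\circledast}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{Quantum transport in wires with disorder of arbitrary strength: Equivalence of $\sigma$ model and Dorokhov-Mello-Pereyra-Kumar equation with jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The equivalence of the transfer-matrix and field-theoretic descriptions of a disordered wire, proved by Brouwer and Frahm for weak scattering, is extended to isotropic scatterers of arbitrary strength in the three Wigner-Dyson classes. An exact identity relates the two descriptions at any number of channels. We then give a necessary and sufficient condition for a thick-wire limit to exist, and we find all such limits. Each is a Dorokhov-Mello-Pereyra-Kumar (DMPK) diffusion interrupted by a Poisson process of weak links, and is equivalent to a one-dimensional $\sigma$ model with jumps. Both localization lengths are computed for every limit. The typical conductance decays at least four times as fast as the average conductance, with equality if and only if the ordinary DMPK equation holds.
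\end{abstract}

\maketitle

\section{Introduction}

The statistics of conduction through a disordered wire can be computed from a product of random transfer matrices or from a supersymmetric field theory. For weak scattering, the first method gives the Dorokhov-Mello-Pereyra-Kumar (DMPK) equation for the transmission eigenvalues $T_1,\ldots,T_N$ \cite{dmpk,review}. The second gives the one-dimensional $\sigma$ model of Efetov and Larkin \cite{efetov}. Both are diffusion equations, which depend on the symmetry index $\beta\in\{1,2,4\}$ and on one length. After work on $\beta=2$ by Frahm and by Rejaei \cite{frahm}, Brouwer and Frahm \cite{bf} showed that the two theories agree for all three values of $\beta$ and all correlation functions. Their proof needs weak scattering, and a number of channels $N\gg1$ inside the wire.

The two methods have since been compared in chiral and superconducting wires \cite{ten}. The DMPK equation has been derived as a limit theorem for weak scatterers \cite{clt}, and Wang and Wolfs have recently constructed its thick-wire limit rigorously for $\beta=2$ \cite{ww}. Less is known about strong scatterers. Chains of chaotic cavities approach a diffusive wire in the metallic regime \cite{chains}, and a single ballistic constriction can be treated exactly \cite{bm}. Ahn proved universality of the largest singular values for products of large unitarily invariant complex matrices, provided the singular values of each factor stay away from $0$ and $\infty$ \cite{ahn}. At fixed $N$, the theorems of Hunt and Gangolli \cite{gangolli} decompose any isotropic convolution semigroup into diffusion and jumps. That decomposition does not survive the limit $N\to\infty$. We shall see, for example, that almost perfectly reflecting barriers can contribute only to the diffusion. None of these results says which thick wires obey the DMPK equation and the $\sigma$ model, or what replaces the two theories when they fail.

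In this paper we answer both questions. We assume only that the wire consists of independent, identically distributed, isotropic slices. The distribution of the transmission eigenvalues of a slice is arbitrary. For every $N$ we relate the transfer-matrix product exactly to a $\sigma$ model on a chain. For $N\to\infty$ we classify the possible limits and prove the equivalence for each of them. They are labeled by a resistivity $a$ and a measure $\Pi$ that gives the density of weak links. The theorem of Ref.~\onlinecite{bf} is the case $\Pi=0$.

Several ideas come from earlier work. We use the generating function of Refs.~\onlinecite{frahm} and \onlinecite{bf}. As in Refs.~\onlinecite{bf} and \onlinecite{bm}, we look at the wire through a point contact. The $\sigma$ model action of a single contact is familiar from Ref.~\onlinecite{iwz} and from circuit theory \cite{nazarov}, and $\sigma$ models for chains of grains go back to Efetov \cite{efetov}. Our space of infinite-channel scatterers resembles the parameter space of Olshanski and Vershik \cite{ov}, and the separation of small and large jumps follows the classical proof of the L\'evy-Khintchine theorem. The main new tools are a form of Ohm's law whose error is uniform over all scatterers, and a continuity theorem for series composition.

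The results and the idea of the proof are given in Sec.~\ref{sec:outline}. The $\sigma$ model is treated in Sec.~\ref{sec:sigma} and the DMPK equation in Sec.~\ref{sec:dmpk}. In Sec.~\ref{sec:loc} we compute the localization lengths, and Sec.~\ref{sec:concl} concludes. Three appendices contain the estimates.

\section{Results and outline of the proof}
\label{sec:outline}

A slice has $N$ channels. (For $\beta=4$ these are Kramers doublets, and traces count each doublet once.) Isotropy means that the unitary matrices in the polar decomposition of its transfer matrix are uniformly distributed and independent of $\omega=(T_1,\ldots,T_N)$. The reflection matrix is then
\begin{equation}
r=uR^{1/2}u',\qquad R=1-\operatorname{diag}(T_n),
\label{eq:polar}
\end{equation}
where $u'$ is the transpose of $u$ for $\beta=1$, the dual of $u$ for $\beta=4$, and independent of $u$ for $\beta=2$. We allow $T_n=0$. The conductance of the slice and its resistance, with the contact resistance subtracted, are
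\begin{equation}
g=\sum_nT_n,\qquad \rho=\frac1g-\frac1N .
\end{equation}
We write $\alpha\circ\omega$, or $\alpha\circ_N\omega$, for the distribution of the transmission eigenvalues of two slices in series. The same symbol is used if $\alpha$ and $\omega$ are themselves distributions. This product is associative. It is also commutative, because the transmission eigenvalues are the same from both sides.

To compare different $N$, let $\Omega$ be the set of all
\begin{equation}
\omega=(T_1\ge T_2\ge\cdots;\,g),\qquad 0\le T_n\le1,\qquad \sum_nT_n\le g<\infty .
\end{equation}
The excess $g_0=g-\sum_nT_n$ is the conductance of a tunnel contact, made of infinitely many almost closed channels. Convergence in $\Omega$ means convergence of $g$ and of each $T_n$. This is equivalent to convergence of $g$ and of the sums $\sum_nT_n^j$, $j\ge2$. Adding one point $\infty$, which is approached as $g\to\infty$, we obtain a compact metrizable space $\bar\Omega$. Scatterers with finitely many channels (and $g_0=0$) are dense in it. One of them is the ballistic contact $b_n$, with $n$ eigenvalues equal to $1$ and all others $0$. Limits of measures are weak limits on $\bar\Omega$.

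The link to the $\sigma$ model is the function
\begin{equation}
F_\omega(Q,Q')=e^{-\frac d2g_0\operatorname{Str}\sinh^2(\hat\theta/2)}
\prod_n\operatorname{Sdet}^{-d/2}\bigl[1+T_n\sinh^2(\hat\theta/2)\bigr],
\label{eq:F}
\end{equation}
with $d=1+\delta_{\beta4}$. Here $Q$ and $Q'$ are $8p\times8p$ supermatrices, $p$ is arbitrary, and $\hat\theta$ is the radial part of $Q$ relative to $Q'$, in the conventions of Ref.~\onlinecite{bf}. We write $F_P$ for the average of $F_\omega$ over a distribution $P$, abbreviate $f_n=F_{b_n}$, and denote by $*$ the convolution $\int dQ'\,F(Q,Q')F'(Q',Q'')$.

Let $\cD^n_s$ be the solution of the $n$-channel DMPK equation with ballistic initial condition. In terms of $\lambda_i=1/T_i-1$, averages over it obey
\begin{equation}
\frac{\partial\av\varphi}{\partial s}=\frac2\beta\av{D\varphi},\qquad
D=\frac1J\sum_{i=1}^n\frac{\partial}{\partial\lambda_i}J\lambda_i(1+\lambda_i)\frac{\partial}{\partial\lambda_i},\qquad
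J=\prod_{i<j}|\lambda_i-\lambda_j|^\beta .
\label{eq:dmpk}
\end{equation}
For a thick wire with mean free path $\ell$ one has $s=L/N\ell$. We prove three statements.

\emph{(1) Equivalence at any $N$.} For $k$ slices with arbitrary distributions $\nu_1,\ldots,\nu_k$, the distribution $P=\nu_1\circ\cdots\circ\nu_k$ satisfies
\begin{equation}
F_P*f_N^{*(k-1)}=F_{\nu_1}*\cdots*F_{\nu_k}.
\label{eq:exact}
\end{equation}
Among distributions with all $T_n>0$, these equations (for all $p$) determine $P$.

\emph{(2) All thick-wire limits.} Let $N\to\infty$, with $\kappa_N\to\infty$ slices per unit length, each with distribution $\nu_N$. Let $P_{N,L}$ be the distribution for $\lfloor\kappa_NL\rfloor$ slices. The $P_{N,L}$ converge for every $L>0$, to limits that are not all concentrated at $g=0$, if and only if
\begin{equation}
\cM_N(d\omega)=\kappa_N\frac{1-g/N}{1+g}\,\nu_N(d\omega)
\label{eq:criterion}
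\end{equation}
converges to a finite measure $\cM$ on $\bar\Omega$. Put $a=\cM(\{\infty\})$ and $\Pi=(1+g)\cM$ on $\Omega$. The limit is
\begin{equation}
P_L=\lim_{h\to\infty}\cD_{aL}\cav\cE_{h,L},\qquad
\cE_{h,L}=e^{-L\Pi_h(\Omega)}\sum_{j=0}^\infty\frac{L^j}{j!}\,\Pi_h^{\cav j}.
\label{eq:LK}
\end{equation}
Here $\cD_s=\lim_{n\to\infty}\cD_s^n$, the measure $\Pi_h$ is the restriction of $\Pi$ to $g\le h$, and $\cav$ denotes series composition through a chaotic cavity (Sec.~\ref{sec:sigma}). Every pair with $a\ge0$ and $\int\Pi(d\omega)/(1+g)<\infty$ occurs, and different pairs give different families $P_L$.

\emph{(3) Equivalence in the limit.} Attach an $n$-channel point contact to the limiting wire, so that the distribution is $P=b_n\cav P_L$. It obeys the DMPK equation with jumps
\begin{equation}
\frac{\partial\av\varphi_P}{\partial L}=\frac{2a}\beta\av{D\varphi}_P
+\int\Pi(d\omega)\bigl[\av\varphi_{P\cav\omega}-\av\varphi_P\bigr].
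\label{eq:jumpDMPK}
\end{equation}
For every $p$, its generating function equals the functional integral (\ref{eq:path}) of a $\sigma$ model with jumps, and
\begin{equation}
\frac{\partial F_P}{\partial L}=\frac{2a}\beta\Delta F_P+\int\Pi(d\omega)\bigl[F_P*F_\omega-F_P\bigr],
\qquad F_P\big|_{L=0}=f_n,
\label{eq:jumpsigma}
\end{equation}
where $\Delta$ is the $\sigma$ model Laplacian of Ref.~\onlinecite{bf}. The limit $n\to\infty$ removes the contact.

Statement (2) contains a sharp criterion for the ordinary DMPK equation and $\sigma$ model. They describe the thick wire, with $s=aL$, if and only if
\begin{equation}
\kappa_N\nu_N(g\le h)\to0\ \text{ for every }h,\qquad
\kappa_N\int_{g>1}\rho\,d\nu_N\to a .
\label{eq:lindeberg}
\end{equation}
Only the conductance of a slice enters. A sequence of barriers with all $T_n=N^{-1/2}$ and density $a\sqrt N$ satisfies Eq.~(\ref{eq:lindeberg}), although each barrier reflects almost everything.

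The idea of the proof is as follows. Seen through an $n$-channel contact, a product of $N$-channel slices is exactly a product of independent $n$-channel slices. Any slice with $g\gg1$ then becomes a weak scatterer of strength $\rho$, and these slices add up to the DMPK diffusion. The slices with $g$ of order one form a Poisson process, and each of them acts on the $\sigma$ model by convolution with $F_\omega$. Continuity of series composition on $\bar\Omega$ allows us to remove the contact at the end.

\section{One-dimensional $\sigma$ model}
\label{sec:sigma}

\subsection{Series composition}

Associate with a reflection matrix $r$ the impedance $Z=(1+r)(1-r)^{-1}$, whose Hermitian part $\operatorname{Re}Z$ is nonnegative. Associate with a scatterer $\alpha$ the matrix
\begin{equation}
X_\alpha=\operatorname{diag}(x_n),\qquad T_n=\frac{4x_n}{(1+x_n)^2},\qquad \tfrac14T_n\le x_n\le T_n .
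\end{equation}
The radial part of the transfer matrix of $\alpha$ multiplies the sum of the right- and left-moving amplitudes by $X_\alpha^{1/2}$ and their difference by $X_\alpha^{-1/2}$. Placing it in front of $\omega$ therefore gives the impedance $Z'$ and transmission matrix $t$ with
\begin{equation}
Z'=X_\alpha^{1/2}Z_\omega X_\alpha^{1/2},\qquad
t^\dagger t=4(1+Z'^\dagger)^{-1}(\operatorname{Re}Z')(1+Z')^{-1}.
\label{eq:imp}
\end{equation}
The distribution of $r$ is invariant under $r\to e^{i\phi}r$, so $Z_\omega$ is finite with probability one. Hence $\alpha\circ_N\omega$ is continuous in the $T_n$ at fixed $N$, also where some of them vanish. We draw two consequences.

First, phase invariance gives $\av{Z_\omega}=1$ if $\omega$ has no closed channel. Since $\tr t^\dagger t\le4\tr\operatorname{Re}Z'$, we obtain
\begin{equation}
\av g_{\alpha\circ\omega}\le4g(\alpha),
\label{eq:mean}
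\end{equation}
which extends to all $\omega$ by continuity.

Second, if $\alpha$ has at most $n$ open channels, then $Z'$ involves only the $n\times n$ corner of $Z_\omega$. This corner is the impedance of
\begin{equation}
r_n=r_{11}+r_{12}(1-r_{22})^{-1}r_{21},
\label{eq:rn}
\end{equation}
in a block notation where $r_{11}$ is $n\times n$. Rotations of the first $n$ channels act on $r_n$ as they do on $r_{11}$. So $r_n$ describes an isotropic $n$-channel scatterer, which has distribution $\pi_n\omega=b_n\circ_N\omega$. Composition cannot increase the number of open channels, and by iteration
\begin{equation}
\alpha\circ_N\omega_1\circ_N\cdots\circ_N\omega_k=\alpha\circ_n\pi_n\omega_1\circ_n\cdots\circ_n\pi_n\omega_k .
\label{eq:corner}
\end{equation}

Now let $\cC_N$ be the distribution for a chaotic cavity, whose $2N\times2N$ scattering matrix is drawn from the circular ensemble. We define
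\begin{equation}
\alpha\cav\omega=\alpha\circ_N\cC_N\circ_N\omega .
\label{eq:cav}
\end{equation}
The impedance of the cavity is $iK$ with $K$ Hermitian. By the first of Eqs.~(\ref{eq:imp}), the scattering matrix of $\alpha\cav\omega$ is
\begin{equation}
S=1-2(1+iB)^{-1},\qquad B=X^{1/2}KX^{1/2},\qquad X=X_\alpha\oplus X_\omega .
\label{eq:K}
\end{equation}
A corner of $K$ again belongs to a circular ensemble, because the matrix (\ref{eq:rn}) is then unitary and isotropic. Adding closed channels therefore does not change $\alpha\cav\omega$, which is independent of $N$. The product $\cav$ is commutative and associative because $\circ$ is.

In App.~\ref{app:cont} we prove that $\cav$ extends continuously to $\bar\Omega\times\bar\Omega$, with $\infty$ as unit element, and that
\begin{equation}
\alpha_N\circ_N\omega_N\to\alpha\cav\omega\quad\text{if}\quad N\to\infty,\ \alpha_N\to\alpha,\ \omega_N\to\omega .
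\label{eq:cont}
\end{equation}
Since $\bar\Omega$ is compact, the same holds for convergent sequences of distributions. Equation (\ref{eq:mean}) carries over to $\cav$ by Fatou's lemma. Finally, $b_n\to\infty$ implies
\begin{equation}
P=\lim_{n\to\infty}b_n\cav P
\label{eq:recover}
\end{equation}
for every distribution $P$ on $\bar\Omega$.

\subsection{The generating function}

We need two known results on the $\sigma$ model. The first concerns a single Gaussian random Hamiltonian, coupled to two leads with coupling eigenvalues $x_n$. In the limit of a large Hamiltonian its scattering matrix has the distribution (\ref{eq:K}), up to a sign \cite{poisson}. In the same limit the average of the function (\ref{eq:F}) is $F_\alpha*F_\omega$. This is the one-segment case of Sec.~III\,B of Ref.~\onlinecite{bf}, since $(1+xe^\theta)(1+xe^{-\theta})=(1+x)^2[1+T\sinh^2(\theta/2)]$. Thus, for finitely many channels,
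\begin{equation}
F_{\alpha\cav\omega}=F_\alpha*F_\omega .
\label{eq:zero}
\end{equation}
The second result is the theorem of Ref.~\onlinecite{bf}. If $W_s$ is the heat kernel of $(2/\beta)\Delta$, then for all $n$ and $p$
\begin{equation}
\Delta F_\omega=DF_\omega\quad(\omega\text{ with $n$ channels}),\qquad f_n*W_s=F_{\cD^n_s}.
\label{eq:BF}
\end{equation}

Statement (1) now follows by commuting all cavities to one end of the chain:
\begin{equation}
\nu_1\cav\cdots\cav\nu_k=P\circ\cC_N^{\circ(k-1)}=P\cav b_N^{\cav(k-1)} .
\end{equation}
Applying Eq.~(\ref{eq:zero}) gives Eq.~(\ref{eq:exact}). The Taylor coefficients in $\hat\theta$, for all $p$, give all moments of $P\circ\cC_N^{\circ(k-1)}$ and hence this distribution. To remove the cavities, recall that the spherical transform on the group of transfer matrices is injective and turns $\circ$ into multiplication \cite{gangolli,helgason}. The transform of a probability measure is real analytic in the spectral parameter and positive at the origin. The transform of $\cC_N$ is therefore nonzero on a dense set, and $P$ is determined.

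We next define the $\sigma$ model with jumps. Weak links $\omega$ are placed along the wire as a Poisson process with density $\Pi_h(d\omega)$. Between links the field $Q$ has the usual gradient action with resistivity $a$. Across a link it jumps from $Q$ to $Q'$ with weight $F_\omega(Q,Q')$. These invariant kernels commute, so the functional integral with an $n$-channel contact is
\begin{equation}
\mathcal Z_n(L)=\lim_{h\to\infty}e^{-L\Pi_h(\Omega)}\sum_{j=0}^\infty\frac{L^j}{j!}
\int\prod_{i=1}^j\Pi_h(d\omega_i)\;f_n*W_{aL}*F_{\omega_1}*\cdots*F_{\omega_j}.
\label{eq:path}
\end{equation}
By Eqs.~(\ref{eq:zero}) and (\ref{eq:BF}) the integrand is the generating function of $\cD^n_{aL}\cav\omega_1\cav\cdots\cav\omega_j$. As is usual for tunnel contacts, convolution with a link of infinitely many channels means the limit from finitely many. That limit exists by continuity of $\cav$. We conclude that
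\begin{equation}
\mathcal Z_n(L)=\lim_{h\to\infty}F_{\cD^n_{aL}\cav\cE_{h,L}} .
\label{eq:path2}
\end{equation}
In the next section we show that this limit exists and identify it.

\section{DMPK equation}
\label{sec:dmpk}

\subsection{Slices with large conductance}

Let $\|\cdot\|$ be the Hilbert-Schmidt norm and put $c_n=n+\beta n(n-1)/2$. In App.~\ref{app:ohm} we prove the following form of Ohm's law. For each $n$ there are constants $C$ and $g_*$ such that, for every $N$ and every $\omega$ with $g\ge g_*$,
\begin{equation}
\Bigl|\av{\|r_n\|^2}-\frac2\beta c_n\rho\Bigr|\le C\rho\,g^{-1/2},\qquad
\av{\|r_n\|^4}\le C\rho^2 .
\label{eq:ohm}
\end{equation}

As test functions $\varphi$ for $n$ channels we take smooth functions of the sums $\sum_iT_i^j$, $j\le n$. This class contains $F_\omega$. It is preserved by $D$, which has polynomial coefficients in these variables. For an $n$-channel scatterer $\omega'$ with reflection matrix $r$, define $I_{\omega'}\varphi(\alpha)=\av\varphi_{\alpha\circ\omega'}$. The transmission eigenvalues of $\alpha\circ\omega'$ are those of
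\[
(1-R)^{1/2}(1-r^\dagger R^{1/2})^{-1}(1-r^\dagger r)(1-R^{1/2}r)^{-1}(1-R)^{1/2},
\]
where $R$ belongs to $\alpha$. For $\|r\|\le\frac12$ this matrix is smooth in $r$, uniformly in $\alpha$. Expanding to second order and averaging, as in the derivation of the DMPK equation \cite{dmpk,review}, gives
\begin{equation}
I_{\omega'}\varphi=\varphi+c_n^{-1}\|r\|^2D\varphi+O(\|r\|^3)
\label{eq:taylor}
\end{equation}
in the supremum norm. The normalization follows from $D\sum_i\lambda_i=c_n$ at $\lambda_i=0$. For $\|r\|>\frac12$ the estimate is trivial.

Take slices $\omega_1,\ldots,\omega_k$ with conductances $g_j>h\ge g_*$ and total resistance $s=\sum_j\rho_j$. By Eqs.~(\ref{eq:ohm}) and (\ref{eq:taylor}), and because $D^2\varphi$ is bounded, $I_{\pi_n\omega_j}\varphi$ differs from $I_{\cD^n_{\rho_j}}\varphi$ by $O(\rho_jh^{-1/2})$. The operators $I$ commute and do not increase the supremum norm. We may thus replace the slices one at a time, with the result
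\begin{equation}
\bigl|\av\varphi_{\alpha\circ\pi_n\omega_1\circ\cdots\circ\pi_n\omega_k}-\av\varphi_{\alpha\circ\cD^n_{s'}}\bigr|
\le C\bigl(sh^{-1/2}+|s-s'|\bigr)
\label{eq:replace}
\end{equation}
for all $s'\ge0$. The constant depends only on $n$ and $\varphi$.

\subsection{The thick-wire limit}

We first note that every finite measure $\cM$ can arise. Approximate it by finitely supported measures $\cM_N$ on scatterers with at most $N/2$ open channels. Take $\kappa_N$ large, solve Eq.~(\ref{eq:criterion}) for $\nu_N$, and put the remaining probability on $b_N$.

Suppose now that $\cM_N\to\cM$. Choose $h\ge g_*$ such that $\cM$ gives no weight to $g=h$. (All limits $h\to\infty$ are taken along such values.) By commutativity we may put the slices with $g\le h$ first. The restriction of $\kappa_N\nu_N$ to $g\le h$ converges to $\Pi_h$, so these slices converge to a Poisson process. By Eq.~(\ref{eq:cont}) their product converges to $\cE_{h,L}$.

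The other slices have a total resistance $s$ that is a sum of independent terms between $0$ and $1/h$. Therefore
\begin{equation}
\av s\to aL+L\int_{h<g<\infty}(1+1/g)\,d\cM,\qquad \operatorname{var}s\le\av s/h .
\end{equation}
We apply Eqs.~(\ref{eq:corner}) and (\ref{eq:replace}) with $s'=aL$, at fixed transmission eigenvalues of all slices, and then average. With Eq.~(\ref{eq:cont}) this gives
\begin{equation}
\lim_{h\to\infty}\limsup_{N\to\infty}
\bigl|\av\varphi_{b_n\circ P_{N,L}}-\av\varphi_{\cD^n_{aL}\cav\cE_{h,L}}\bigr|=0 .
\end{equation}
By compactness $P_{N,L}$ has limit points. Each limit point $P_L$ satisfies
\begin{equation}
b_n\cav P_L=\lim_{h\to\infty}\cD^n_{aL}\cav\cE_{h,L}\qquad\text{for all }n .
\label{eq:probe}
\end{equation}
By Eq.~(\ref{eq:recover}) there is only one such $P_L$, so $P_{N,L}$ converges.

The case $\Pi=0$ shows that $\cD_s=\lim_n\cD^n_s$ exists and that $b_n\cav\cD_s=\cD^n_s$. For general $\Pi$, every limit point of $\cD_{aL}\cav\cE_{h,L}$ then also satisfies Eq.~(\ref{eq:probe}). This proves Eq.~(\ref{eq:LK}).

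\subsection{The equivalence}

Comparison of Eqs.~(\ref{eq:path2}) and (\ref{eq:probe}) yields
\begin{equation}
\mathcal Z_n(L)=F_{b_n\cav P_L}=\lim_{N\to\infty}F_{b_n\circ P_{N,L}},
\end{equation}
which is the equivalence claimed in statement (3). At fixed real angles, $F_\omega$ is a bounded continuous function on $\bar\Omega$, vanishing at $\infty$ unless it is identically one. So Eq.~(\ref{eq:recover}) gives $\mathcal Z_n(L)\to F_{P_L}$.

To obtain the evolution equations, let $N\to\infty$ in Eqs.~(\ref{eq:corner}) and (\ref{eq:ohm}). We find that $\alpha\cav\omega=\alpha\circ_n(b_n\cav\omega)$ for $n$-channel $\alpha$, and that Eq.~(\ref{eq:ohm}) holds for $b_n\cav\omega$ with $\rho=1/g$. Equation (\ref{eq:taylor}) then gives
\begin{equation}
|\av\varphi_{\alpha\cav\omega}-\varphi(\alpha)|\le C/[1+g(\omega)].
\label{eq:dom}
\end{equation}
Differentiating the series for $\cD^n_{aL}\cav\cE_{h,L}$ gives Eq.~(\ref{eq:jumpDMPK}) with $\Pi_h$ in place of $\Pi$. The bound (\ref{eq:dom}) is integrable against $\Pi$, so we may let $h\to\infty$. Choosing for $\varphi$ the function (\ref{eq:F}) and using Eqs.~(\ref{eq:zero}) and (\ref{eq:BF}), we obtain Eq.~(\ref{eq:jumpsigma}).

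Equation (\ref{eq:jumpDMPK}) also shows that $b_n\cav P_L\to b_n$ as $L\to0$. By Eq.~(\ref{eq:recover}), $P_L$ then concentrates at $\infty$. In particular the $P_L$ are not all concentrated at $g=0$.

\subsection{Necessity of the criterion}

We first recover $(a,\Pi)$ from $P_L$. Let $f$ be continuous on $\bar\Omega$ and zero for $g>c$. For $h>\max(c,g_*)$ write $P_L=P^h_L\cav\cE_{h,L}$, where $P^h_L$ belongs to $(a,\Pi-\Pi_h)$. Fix $n\ge16c$ and take $\varphi=(n-g)^2$. Both $\varphi$ and $D\varphi$ vanish at $b_n$. By Eqs.~(\ref{eq:jumpDMPK}) and (\ref{eq:ohm}),
\begin{equation}
\lim_{L\to0}L^{-1}\av\varphi_{b_n\cav P_L^h}\le C\int_{g>h}g^{-2}\,d\Pi=O(1/h).
\end{equation}
If $g(\omega)\le c$, then Eq.~(\ref{eq:mean}) shows that $b_n\cav\omega$ has $g\le n/2$ with probability at least $\frac12$. Hence $\limsup_{L\to0}L^{-1}P^h_L(g\le c)=O(1/h)$. We expand $\cE_{h,L}$ to first order in $L$, use that $P^h_L$ concentrates at $\infty$, and let $h\to\infty$. The result is
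\begin{equation}
\lim_{L\to0}L^{-1}\av f_{P_L}=\int f\,d\Pi .
\end{equation}
This fixes $\Pi$. Equation (\ref{eq:jumpDMPK}) at $L=0$, with $n=1$ and $\varphi=T$, then fixes $a$.

Now suppose that $P_{N,L}\to P_L$ for all $L$. If the total masses $|\cM_N|$ are bounded, then $\cM_N$ has limit points. They all give the same $P_L$, so they coincide and $\cM_N$ converges.

Otherwise take a subsequence along which $|\cM_N|\to\infty$ and $\cM_N/|\cM_N|\to\cM'$. Let $P'_L$ belong to $\cM'$. Keep each slice with probability $v/|\cM_N|$ and replace it by $b_N$ otherwise. The diluted wire converges to $P'_{vL}$. By Eq.~(\ref{eq:mean}), applied at fixed transmission eigenvalues of all slices, restoring the missing slices increases the average of $\bar g=\min(g,1)$ by at most a factor $4$. Hence
\begin{equation}
\av{\bar g}_{P_L}\le4\av{\bar g}_{P'_{vL}}\qquad\text{for all }v>0 .
\end{equation}
In Sec.~\ref{sec:loc} we show, without using the present subsection, that the right-hand side vanishes as $v\to\infty$. Every $P_L$ is then concentrated at $g=0$. This completes the proof of statement (2).

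\section{The two localization lengths}
\label{sec:loc}

Brouwer and Frahm used their theorem to show that weakly disordered wires localize for all three $\beta$. We now prove localization for every $(a,\Pi)\ne(0,0)$ and compute the decay rates. Let $T$ be the single transmission eigenvalue of $b_1\cav\omega$, and define the Legendre function
\begin{equation}
e_z(T)=P_{-z}(2/T-1)=T^z\,{}_2F_1(z,z;1;1-T).
\end{equation}
We shall show that $-L^{-1}\ln\av{\bar g}\to\gamma_{\rm av}$, and that $-L^{-1}\ln\bar g\to\gamma_{\rm typ}$ in probability, where
\begin{subequations}
\label{eq:rates}
\begin{align}
\gamma_{\rm av}&=\frac a{2\beta}+\int\Pi(d\omega)\,\av{1-e_{1/2}(T)}_{b_1\cav\omega},\\
\gamma_{\rm typ}&=\frac{2a}\beta+\int\Pi(d\omega)\,\av{-\ln T}_{b_1\cav\omega}.
\end{align}
\end{subequations}
The second rate may be infinite.

In App.~\ref{app:one} we prove that, uniformly in $\omega$,
\begin{equation}
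\av T\le4\bar g,\qquad \lim_{\delta\to0}\operatorname{Prob}(T<\delta\bar g)=0 .
\label{eq:compare}
\end{equation}
So $\bar g$ and $T$ have the same decay rates, and it suffices to solve the single-channel problem $b_1\cav P_L$. For $0<\operatorname{Re}z<1$ the function $e_z$ is continuous on $[0,1]$, satisfies $De_z=-z(1-z)e_z$, and is multiplicative under $\circ_1$ by the product formula for spherical functions \cite{helgason}. Equation (\ref{eq:probe}) gives
\begin{equation}
\av{e_z}_{b_1\cav P_L}=e^{-L\psi(z)},\qquad
\psi(z)=\frac{2a}\beta z(1-z)+\int\Pi(d\omega)\av{1-e_z}_{b_1\cav\omega}.
\label{eq:psi}
\end{equation}
The integral converges and is continuous in $z$, because $|1-e_z|\le C(1-T)$ locally uniformly in $z$ and $\av{1-T}\le C/(1+g)$.

Averaging the Mehler-Fock representation of $T$, we find for all $L$
\begin{equation}
\av T=2\pi\int_0^\infty dv\,\frac{v\tanh\pi v}{\cosh\pi v}\,e^{-L\psi(1/2+iv)} .
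\end{equation}
Since $e_{1/2+iv}$ is real and at most $e_{1/2}$, the exponent $\psi$ is smallest at $v=0$. This gives $\gamma_{\rm av}=\psi(\frac12)$.

For real $z\in(0,1)$ and $T<1$ one has
\begin{equation}
0<1-e_z(T)<-z(1-z)\ln T .
\label{eq:ineq}
\end{equation}
Indeed, the difference of the two sides of the second inequality vanishes at $\lambda=0$, and $D=\partial_\lambda\lambda(1+\lambda)\partial_\lambda$ maps it to $z(1-z)(1-e_z)>0$. For $z<\frac12$, Gauss's summation formula gives
\[
T^z\le e_z\le T^z\,\Gamma(1-2z)/\Gamma(1-z)^2=T^z[1+O(z^2)].
\]
Thus $(1-e_z)/z$ tends to $-\ln T$ from below as $z\to0$, and Fatou's lemma yields $\psi(z)/z\to\gamma_{\rm typ}$. Setting $z=v/L$ in Eq.~(\ref{eq:psi}) gives $\av{T^{v/L}}\to e^{-v\gamma_{\rm typ}}$ for all $v>0$. This is the stated convergence in probability. It extends the additivity of $\av{\ln T}$ known for one channel \cite{ataf}.

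If $a>0$, the average $\av g$ itself decays at the rate $\gamma_{\rm av}$. The DMPK equation implies $\partial_s\av g\le-\frac12\av g^2$ \cite{bf}, so that $\av g_{\cD_s}\le2/s$ and, by Eq.~(\ref{eq:mean}), $\av g_{P_1}\le8/a$. Applying Eq.~(\ref{eq:mean}) to either factor of $P_{L+1}=P_L\cav P_1$ then gives $\av g_{P_{L+1}}\le C\av{\bar g}_{P_L}$.

It remains to compare the two rates. For every $\omega\in\Omega$ one has $T<1$ with positive probability. Otherwise the impedance of $b_n\cav\omega$ would have $Z_{11}=1$ with probability one, and isotropy would force $Z=1$. Then $b_n\cav\omega=b_n$, which contradicts Eq.~(\ref{eq:mean}) for $n>4g(\omega)$. Equation (\ref{eq:ineq}) at $z=\frac12$ therefore gives
\begin{equation}
\gamma_{\rm typ}\ge4\gamma_{\rm av}>0,\qquad \gamma_{\rm typ}=4\gamma_{\rm av}\iff\Pi=0 .
\end{equation}
For $\Pi=0$ and $a=1/N\ell$ we recover the known decay $e^{-L/2\xi}$ of $\av g$, with $\xi=\beta N\ell$. The familiar factor of four is thus a complete test. If it holds, the entire distribution of transmission eigenvalues is that of the DMPK equation, at every length.

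As an example, take $a=0$ and let the weak links be ballistic constrictions with $m$ channels. Then $T$ has the density $\mu T^{\mu-1}$, with $\mu=\beta m/2$ \cite{review}. Integrating the hypergeometric series term by term gives
\begin{equation}
\av{e_z}=\frac{\Gamma(\mu+z)\Gamma(\mu+1-z)}{\Gamma(\mu)\Gamma(\mu+1)},\qquad
\frac{\gamma_{\rm typ}}{\gamma_{\rm av}}=\left[\mu-\frac{\Gamma(\mu+\frac12)^2}{\Gamma(\mu)^2}\right]^{-1}.
\end{equation}
For $m=1$ and $\beta=1,2,4$ the ratio is $2\pi/(\pi-2)$, $4/(4-\pi)$, and $16/(32-9\pi)$, respectively. It tends to $4$ as $m\to\infty$.

\section{Conclusion}
\label{sec:concl}

The equivalence of the transfer-matrix approach and the $\sigma$ model does not depend on weak scattering. At any $N$ it takes the form (\ref{eq:exact}). In a thick wire the only possible correction to either theory is a Poisson process of weak links, and it enters both in the same way. Equation (\ref{eq:lindeberg}) states exactly when the correction is absent, and the ratio of the two localization lengths detects its presence.

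We have kept the assumptions that the slices are independent and isotropic, and we have treated only the Wigner-Dyson classes. Our estimates use the invariance of the reflection matrix under a change of phase, which chiral and superconducting wires do not have.

\appendix

\section{Ohm's law with a uniform error}
\label{app:ohm}

Here we prove Eq.~(\ref{eq:ohm}). By continuity we may assume that all $T_n>0$, so that every quantity below is bounded, and that $\rho>0$. Put
\begin{equation}
G=(1-r)^{-1},\quad A=G-1,\quad \tau=\tr A,\quad m=\|A\|^2,\quad \epsilon=g^{-1/2},\quad x_0^2=N^2\rho .
\end{equation}
We shall show that for large $g$, with absolute constants,
\begin{equation}
\av m=x_0^2[1+O(\epsilon)],\qquad \av{m^2}\le Cx_0^4,\qquad \av{|\tau|^4}\le C\epsilon^2x_0^4 .
\label{eq:moments}
\end{equation}
In deriving this for $\beta=4$, we let traces, $N$, and $g$ count Kramers partners separately. This does not affect Eq.~(\ref{eq:moments}).

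\subsection{Algebraic bounds}

The matrix (\ref{eq:polar}) is unitarily similar to $r=UR^{1/2}$, with $U=u'u$ in the circular ensemble. We use this form to study traces. Define
\[
\cT=1-r^\dagger r=1-R,\quad \cT'=1-rr^\dagger,\quad g'=N-g,\quad \zeta=\tr\cT A,\quad q=\|\cT^{1/2}A\|^2 .
\]
Note that $Ng'=gx_0^2$ and $x_0\le\epsilon N$. Current conservation reads
\begin{equation}
G^\dagger\cT G=G\cT'G^\dagger=G+G^\dagger-1 .
\label{eq:ward}
\end{equation}
It implies $\operatorname{Re}\tr G\ge N/2$ and $\operatorname{Re}\tr\cT G\ge g/2$. The matrix $H=\cT^{1/2}G\cT^{1/2}$ satisfies $H^\dagger H\le H+H^\dagger$, so its operator norm is at most $2$. Since $\cT'^{1/2}r=r\cT^{1/2}$, the same bound holds for $\cT'^{1/2}A\cT^{1/2}=rH$.

Equation (\ref{eq:ward}) also gives
\begin{equation}
q=\|A\cT'^{1/2}\|^2=g'+2\operatorname{Re}\tr RA,\qquad q\le N+2|\tau| .
\label{eq:q}
\end{equation}
Phase invariance gives $\av A=0$, and hence $\av q=g'$. From $A=r+Ar=r+rA$ we see that $\|A\cT^{1/2}\|^2$ and $\|\cT'^{1/2}A\|^2$ are at most $w=(\sqrt{g'}+\sqrt q)^2$. Therefore, if each $A_i$ is $A$ or $A^\dagger$ and $j\ge2$,
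\begin{equation}
|\tr\cT A_1\cdots A_j|,\ |\tr\cT'A_1\cdots A_j|\le w\,m^{(j-2)/2}.
\label{eq:word}
\end{equation}

Let $y=1+(|\tau|+\sqrt m)/x_0$. If $g\ge N/2$, then $x_0^2\le2g'$ and $q\le g'+2\sqrt{g'm}\le Cg'y$. If $1\le g<N/2$, then $x_0\le N<2g'$, and the last inequality of Eq.~(\ref{eq:q}) again gives $q\le Cg'y$. Using also $|\zeta|^2\le gq$, we obtain in both cases
\begin{equation}
w\le Cg'y,\qquad w(1+|\tau|+\sqrt m)+|\tau\zeta|\le C\epsilon gx_0^2y^2 .
\label{eq:small}
\end{equation}

\subsection{Integration by parts}

Let $\eta=1,0,-1$ for $\beta=1,2,4$. For $\beta\ne2$ define $Y^\#=UY^RU^{-1}$, where $Y^R$ is the transpose ($\beta=1$) or the dual ($\beta=4$). This operation reverses products, fixes $r$ and $r^\dagger$, and maps $\cT$ to $\cT'$. The circular ensemble is invariant under the variation $\partial_YU=\tilde YU$, where $Y$ is anti-Hermitian and $\tilde Y=Y+|\eta|Y^\#$. Extending $\partial_Y$ complex linearly to all $Y$, we have
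\begin{equation}
\partial_YA=G\tilde YA,\qquad \partial_YA^\dagger=-A^\dagger\tilde YG^\dagger .
\end{equation}
Let $f$ be a scalar function of $U$, and $\Phi$ a matrix function whose variation is a sum of terms $M\tilde YM'$. The matrix units satisfy $\sum_{ij}E_{ij}M\tilde E_{ji}=\tr M+\eta M^\#$. The identity $\sum_{ij}\av{\partial_{E_{ji}}(f\tr E_{ij}\Phi)}=0$ thus becomes
\begin{equation}
\av{f\operatorname{div}\Phi+\partial_\Phi f}=0,\qquad
\operatorname{div}\Phi=\sum\bigl(\tr M\tr M'+\eta\tr M^\#M'\bigr).
\label{eq:SD}
\end{equation}
We use three choices of $\Phi$, and estimate the remainders by Eq.~(\ref{eq:word}).

(i) For $\Phi=\cT A$ one has
\[
\operatorname{div}\Phi=\tau\tr\cT G+\eta\zeta+O(w),\qquad
\partial_\Phi\tau,\ \partial_\Phi\tau^*=O\bigl(w(1+\sqrt m)\bigr).
\]
Take $f=\tau^*|\tau|^2$ and the real part of Eq.~(\ref{eq:SD}). With $\operatorname{Re}\tr\cT G\ge g/2$ and Eq.~(\ref{eq:small}) this gives
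\begin{equation}
\av{|\tau|^4}\le C\epsilon x_0^2\av{|\tau|^2y^2}.
\label{eq:tau}
\end{equation}

(ii) For $\Phi=AA^\dagger\cT$ one has
\begin{align}
\operatorname{div}\Phi&=(N+\tau)q-m(g+\zeta^*)+O\bigl(w(1+\sqrt m)\bigr),\label{eq:div2}\\
\partial_\Phi m&=\tr\tilde\Phi(AA^\dagger A-A^\dagger AA^\dagger)=O(wm^{3/2}).\nonumber
\end{align}
Take $f=m$. Since $\operatorname{Re}(g+\zeta^*)\ge g/2$ and $Nq\le Cgx_0^2y$, we find
\begin{equation}
\av{m^2}\le Cx_0^4\bigl(\av{y^3}+\epsilon\av{y^4}\bigr).
\label{eq:m2}
\end{equation}
Equations (\ref{eq:tau}) and (\ref{eq:m2}) combine to $\av{y^4}\le C\av{y^3}+C\epsilon\av{y^4}$. For small $\epsilon$, H\"older's inequality then gives $\av{y^4}\le C$. This is the second bound in Eq.~(\ref{eq:moments}). The third follows from Eq.~(\ref{eq:tau}) and the Cauchy-Schwarz inequality.

(iii) For $\Phi=A\cT$ one has $\operatorname{div}\Phi=\zeta(\tr G+\eta)+O(w)$ and
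\[
-\partial_\Phi\zeta^*=\tr\cT A^\dagger A\cT G^\dagger+|\eta|\tr\cT A^\dagger\cT'A(1+A^\dagger)=O(w),
\]
by the bounds on $H$ and $rH$. Take $f=\zeta^*$. Since $\operatorname{Re}\tr G\ge N/2$ and $w\le CNy$, we get $\av{|\zeta|^2}\le C\av{y(1+|\zeta|)}$. Hence $\av{|\zeta|^2}\le C$.

Finally, Eq.~(\ref{eq:div2}) with $f=1$ gives
\[
g\av m=Ng'-\av{m\zeta^*}+O(\epsilon gx_0^2).
\]
Here $Ng'=gx_0^2$ and $|\av{m\zeta^*}|\le Cx_0^2$. This completes the proof of Eq.~(\ref{eq:moments}).

\subsection{The corner}

We return to $r$ in the form (\ref{eq:polar}). The distribution of $A$ is invariant under conjugation by orthogonal, unitary, or symplectic matrices, for $\beta=1,2,4$. We use a standard property of these groups \cite{weingarten}:

\emph{(W)} The group average of a product of $j$ matrix elements of conjugated $N\times N$ matrices is a finite sum over pairings of the indices. The coefficient of a pairing is a linear combination, with weights $O(N^{-j})$, of products of traces in which each of the $j$ matrices (or its transpose or dual) occurs once.

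Let $A_n$ be the $n\times n$ corner of $A$. Property (W) with $j=4$ gives
\begin{equation}
\av{\|A_n\|^4}\le CN^{-4}\av{m^2+|\tau|^4}\le C\rho^2 .
\label{eq:A4}
\end{equation}
For the second moment write $A=A'+iA''$, with $A'$ and $A''$ real, complex, or quaternion Hermitian. The traceless matrices of this kind form an irreducible representation of dimension $c_N-1$. Restricted to it, the projection on the corner has trace $c_n-n/N$. Hence
\begin{equation}
\av{\|A_n\|^2}=\frac{c_n-n/N}{c_N-1}\Bigl\langle m-\frac{|\tau|^2}N\Bigr\rangle+\frac{n\av{|\tau|^2}}{N^2}
=\frac2\beta c_n\rho\,[1+O(\epsilon)] .
\end{equation}
The corner of $G$ is $1+A_n=(1-r_n)^{-1}$, so $r_n=A_n(1-r_n)$. It follows that $\|r_n\|\le2\|A_n\|$ and $\|r_n-A_n\|\le2\|A_n\|^2$. Since $\rho^{1/2}\le\epsilon$, we arrive at Eq.~(\ref{eq:ohm}).

\section{Continuity of series composition}
\label{app:cont}

In this appendix we extend $\cav$ to $\bar\Omega$ and prove Eq.~(\ref{eq:cont}). All sequences consist of scatterers with finitely many channels, and we suppress the index of the sequence.

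\subsection{Two finite conductances}

Let $(\alpha,\omega)$ and $(\tilde\alpha,\tilde\omega)$ be two sequences with the same limit in $\Omega\times\Omega$. Adding closed channels, we represent both in the form (\ref{eq:K}) with the same $M\times M$ matrix $K$, where $M$ is large. Let $X_1$ and $X_2$ be the parts of $X$ that belong to the two leads, each in decreasing order. Since $x=T/4+O(T^2)$ and $T_n\le g/n$,
\begin{equation}
\tr X_l^i\tilde X_l^j-\tr X_l^{i+j}\to0\qquad(l=1,2;\ i+j\ge1),
\label{eq:mixed}
\end{equation}
and these traces are bounded.

The variables $M^{-2}\tr K^2$ and $M^{-1}\tr K$ are bounded in probability, uniformly in $M$. For the first, note that by phase invariance a randomly chosen eigenvalue of $K$ has the standard Cauchy distribution. So no eigenvalue exceeds $cM$ in modulus, except with probability $O(1/c)$, and the smaller ones contribute $O(cM^2)$ to the average of $\tr K^2$. For the second, let $S_0$ be the circular-ensemble matrix. The function $M^{-1}\tr(1+zS_0)(1-zS_0)^{-1}$ maps the unit disk to the right half plane, the origin to $1$, and the unit circle to the imaginary axis. It preserves harmonic measure, so $M^{-1}\tr K$ is itself a standard Cauchy variable.

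Fix the eigenvalues of $K$, with these two variables bounded, and average over the eigenvectors. Consider
\[
Y=\tr X_{l_1}K\cdots X_{l_j}K,
\]
and let $\tilde Y$ be the same trace with $\tilde X$. By (W), $\av{|Y|^2}$ is a polynomial in the traces $\tr X_l^i$, with bounded coefficients. The averages of $Y\tilde Y^*$ and $|\tilde Y|^2$ are the same sum over pairings, with some of the factors $X$ replaced by $\tilde X$. By Eq.~(\ref{eq:mixed}), $\av{|Y-\tilde Y|^2}\to0$. Thus $Y-\tilde Y\to0$ in probability. The same calculation shows that $\|B\|^2=\tr XKXK$ is bounded in probability, uniformly on sets of bounded conductance.

The transmission matrix is an off-diagonal block of $2iB(1+iB)^{-1}$. On the event $\|B\|\le c$, replace $(1+iB)^{-1}$ by a polynomial in $B$ that is accurate to $\delta$ on $[-c,c]$. This changes $t$ by at most $2c\delta$ in Hilbert-Schmidt norm, and turns $\tr(t^\dagger t)^j$ into a finite linear combination of traces $Y$. Therefore
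\[
\tr(t^\dagger t)^j-\tr(\tilde t^\dagger\tilde t)^j\to0
\]
in probability for every $j\ge1$, while $\tr t^\dagger t\le4\|B\|^2$ is bounded in probability. So $\alpha\cav\omega$ and $\tilde\alpha\cav\tilde\omega$ have the same limit points. Since the two sequences were arbitrary, $\cav$ extends continuously to $\Omega\times\Omega$.

\subsection{An infinite conductance}

We claim that if $\omega\to\infty$ and $\alpha\to\alpha_0\in\bar\Omega$, then $\alpha\circ_N\omega\to\alpha_0$, however $N$ varies.

Suppose first that $\alpha_0\in\Omega$. In Eq.~(\ref{eq:imp}) we have $Z'=X_\alpha+2X_\alpha^{1/2}AX_\alpha^{1/2}$. Equation (\ref{eq:A4}) with $n=2$ gives $\av{|A_{ij}|^2}\le C/g(\omega)$ for all $i$ and $j$. (If $\omega$ has closed channels this follows by Fatou's lemma.) Since $\tr X_\alpha$ is bounded, both the Hilbert-Schmidt norm and the trace of $Z'-X_\alpha$ tend to zero in probability. With $V=1-(1+Z')^{-1}$ we have
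\begin{equation}
t^\dagger t=2V+2V^\dagger-4V^\dagger V,\qquad
\tr t^\dagger t=4\operatorname{Re}\tr(Z'-Z'V)-4\|V\|^2 .
\end{equation}
For $\operatorname{Re}Z'\ge0$ the map $Z'\mapsto V$ does not increase Hilbert-Schmidt distances. So the eigenvalues and the trace of $t^\dagger t$ approach their values at $Z'=X_\alpha$, as claimed.

If $\alpha_0=\infty$, two applications of this result give $b_n\circ\alpha\circ\omega\to b_n$. By Eq.~(\ref{eq:mean}), for $n\ge16c$,
\[
\operatorname{Prob}_{\alpha\circ\omega}(g\le c)\le2\operatorname{Prob}_{b_n\circ\alpha\circ\omega}(g\le n/2)\to0 ,
\]
which proves the claim in this case too.

The conductance of $\cC_N$ has mean $N/2+O(1)$ and bounded variance \cite{review}, so $\cC_N\to\infty$. By the claim, $\alpha\cav\omega=(\alpha\circ_N\omega)\circ_N\cC_N$ has the same limit points as $\alpha\circ_N\omega$ when $N\to\infty$. If both limiting conductances are finite, the first of these converges by the previous subsection. If one is infinite, the second converges by the claim. This proves continuity on $\bar\Omega\times\bar\Omega$, the unit property of $\infty$, and Eq.~(\ref{eq:cont}). Commutativity and associativity extend by continuity.

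\section{Transmission through a single-channel contact}
\label{app:one}

We prove Eq.~(\ref{eq:compare}). Its first part follows from Eq.~(\ref{eq:mean}) and $T\le1$. For the second part it suffices, by continuity, to consider $\omega$ with finitely many channels. If $g>h\ge g_*$, Eq.~(\ref{eq:ohm}) gives $\operatorname{Prob}(T<\frac12)\le C/h$, which is small for large $h$.

For $g\le h$ we use Eq.~(\ref{eq:K}). Label the channel of the contact by $0$ and the other channels by $\perp$. Let $\Psi$ be the image under $(1+iB)^{-1}$ of a unit vector in channel $0$. Then
\[
T=4\|\Psi_\perp\|^2,\qquad \|\Psi\|\ge(1+\|B\|)^{-1},\qquad (1+iB_{\perp\perp})\Psi_\perp=-iB_{\perp0}\Psi_0 .
\]
The last relation gives $\|\Psi_\perp\|\ge v\|\Psi_0\|$, with $v=\|B_{\perp0}\|/(1+\|B\|)\le1$. Hence $\|\Psi_\perp\|^2\ge\frac12v^2\|\Psi\|^2$ and
\begin{equation}
T\ge\frac{2\sum_jx_j|K_{j0}|^2}{(1+\|B\|)^4}.
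\end{equation}
By App.~\ref{app:cont}, $\|B\|$ is bounded in probability, uniformly for $g\le h$. All $K_{j0}$ have the same continuous distribution, which does not depend on the size of $K$. Markov's inequality, applied to the total weight $x_j$ of the channels with $|K_{j0}|^2<\delta$, gives
\begin{equation}
\operatorname{Prob}\Bigl(\sum_jx_j|K_{j0}|^2<\tfrac12\delta\sum_jx_j\Bigr)\le2\operatorname{Prob}\bigl(|K_{10}|^2<\delta\bigr).
\end{equation}
The right-hand side vanishes as $\delta\to0$. Since $\sum_jx_j\ge g/4$, this proves Eq.~(\ref{eq:compare}).

\end{document}
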